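\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\X}{\mathcal{X}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Walls and their line graphs in graphs of bounded degree]{Walls and their line graphs in graphs of bounded degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which induced subgraphs must occur in a graph of bounded maximum degree and large treewidth? Abrishami, Chudnovsky, Dibek, Hajebi, Rz\k{a}\.{z}ewski, Spirkl and Vu\v{s}kovi\'c showed that such a graph contains:
\begin{itemize}
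\item[1.] a long theta, a long pyramid, or the line graph of a large subdivided wall; and
\item[2.] a subdivision of any given subcubic subdivided caterpillar, or the line graph of such a subdivision.
\end{itemize}
We give a short proof of both results, and of the theorem of Korhonen that generalizes them, from the Grid Theorem and textbook facts. The proof follows Korhonen's contraction scheme but needs neither of his two case analyses, no induced minors, and no routing in walls. It rests on a single count: we may assume that every vertex and every edge has at most three neighbors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A \emph{tree decomposition} of a graph $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that the ends of every edge share a bag and the nodes whose bags include any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which $G$ has a tree decomposition with all bags of size at most $w+1$. A graph is \emph{subcubic} if all its degrees are at most three. For example, the \emph{wall} $W_{k\times k}$, that is, the $k$-by-$k$ hexagonal grid, is planar and subcubic, and its treewidth tends to infinity with $k$. We use the Grid Theorem in the following standard form.

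\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:grid}
For every planar subcubic graph $J$, every graph of sufficiently large treewidth has a subgraph isomorphic to a subdivision of $J$.
\end{theorem}

Aboulker, Adler, Kim, Sintiari and Trotignon \cite{AAKST} conjectured an induced version: a graph of bounded maximum degree and large treewidth has a large subdivided wall, or the line graph of one, as an induced subgraph. Abrishami et al.\ \cite{ACDHRSV} established two special cases, which we now recall. From here on, $G$ \emph{contains} $H$ means that $H$ is isomorphic to an induced subgraph of $G$.

Let $t\geq 2$. A \emph{$t$-theta} is the union of three internally disjoint paths of length at least $t$ with the same two ends. A \emph{$t$-pyramid} is the union of a triangle and three paths of length at least $t$ that join a further vertex to the three vertices of the triangle and share only that vertex.

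\begin{theorem}[Abrishami et al.\ \cite{ACDHRSV}]\label{thm:theta}
For all positive integers $\Delta,k,t$ with $t\geq 2$ there is a constant $c$ such that every graph of maximum degree at most $\Delta$ and treewidth greater than $c$ contains a $t$-theta, a $t$-pyramid, or the line graph of a subdivision of $W_{k\times k}$.
\end{theorem}

A \emph{subcubic subdivided caterpillar} is a subcubic tree in which some path passes through every vertex of degree three.

\begin{theorem}[Abrishami et al.\ \cite{ACDHRSV}]\label{thm:caterpillar}
For every positive integer $\Delta$ and every subcubic subdivided caterpillar $T$ there is a constant $c$ such that every graph of maximum degree at most $\Delta$ and treewidth greater than $c$ contains a subdivision of $T$ or the line graph of a subdivision of $T$.
\end{theorem}

The proofs in \cite{ACDHRSV} develop the central bag method and rely on the structure theorem for claw-free graphs \cite{CS}. Korhonen \cite{Korhonen} later proved the whole conjecture. His result can be put in the following form, from which Theorems~\ref{thm:theta} and~\ref{thm:caterpillar} follow at once.

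\begin{theorem}[Korhonen \cite{Korhonen}]\label{thm:main}
For every positive integer $\Delta$ and every planar subcubic graph $J$ there is a constant $c$ such that every graph of maximum degree at most $\Delta$ and treewidth greater than $c$ contains a subdivision of $J$ or the line graph of a subdivision of $J$.
\end{theorem}

The purpose of this paper is to give a simpler proof of these three theorems. The simplest earlier proof that we know is Korhonen's, and it has three stages. First, he contracts disjoint balls of radius two, takes a subcubic subgraph of large treewidth, and undoes the contractions. A case analysis of shortest paths inside each ball lets him delete its center or give it one of three local types, and a bounded number of such rounds produces what he calls a sparsifiable graph. Next, a second case analysis turns a minor of a sparsifiable graph into an induced minor. Finally, he cites the routing arguments of \cite{AAKST}. These lead from a triangulated grid induced minor to a wall in which some vertices are replaced by triangles, and then, by the bipartite Ramsey theorem, to a wall or its line graph.

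We keep Korhonen's idea of contracting and uncontracting in rounds. Variants of it appear in \cite{BHKM}, for clusters of an edge coloring, and in \cite{HNST}, for induced matchings. What we change is the goal of a round. Call a graph \emph{thin} if every vertex and every edge has at most three neighbors, where the neighbors of an edge $uv$ are the vertices other than $u,v$ that are adjacent to $u$ or $v$. This is a slight relaxation of being sparsifiable, and it can be reached without looking inside the contracted sets: to leave an edge with three neighbors, we contract it together with its neighbors and delete those that the subcubic subgraph does not use. The same count shows that every chord of a minimal subdivision in a thin graph closes a triangle at a branch vertex, so induced minors are never needed. It remains to arrange that all or none of the branch vertices lie in triangles. This is the role of Lemma~3.6 in \cite{AAKST}; we do it with one application of Menger's theorem. The dichotomy used there (one block avoids a color, or every block sees it) is a familiar one; see for instance \cite[Lemma~5.1]{PTW}. We do not optimize the constant $c$, for which \cite{Korhonen} gives quantitative information.

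\subsection*{Structure of the paper}
Section~\ref{sec:thin} finds a thin induced subgraph of large treewidth. Section~\ref{sec:chords} describes the chords of a subdivision in a thin graph, and Section~\ref{sec:mono} gives the coloring argument. In Section~\ref{sec:final} we prove Theorem~\ref{thm:main} and deduce Theorems~\ref{thm:theta} and~\ref{thm:caterpillar}.

\subsection{Definitions and notation}
For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N_G[X]=X\cup N_G(X)$. We drop the subscript when the graph is clear. A \emph{small clique} is a set consisting of one vertex or of two adjacent vertices. Thus $G$ is thin if and only if $|N_G(X)|\leq 3$ for every small clique $X$. In particular, thin graphs are subcubic.

Subgraphs are not assumed to be induced. A subdivision $S$ of a graph $Q$ replaces each edge $e$ of $Q$ by a path $P_e$ of positive length. The vertices of $Q$ are the \emph{branch vertices} of $S$, and $S$ is \emph{proper} if every $P_e$ has an interior vertex. If $S$ is a subgraph of $H$, a \emph{chord} of $S$ is an edge of $H$ that is not in $S$ and has both ends in $V(S)$. We write $A+B$ for the disjoint union of graphs $A$ and $B$.

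Apart from Theorem~\ref{thm:grid}, we use only the following textbook facts \cite{Diestel}.
\begin{itemize}
\item Taking a minor does not increase treewidth.
\item If a subcubic graph $J$ is a minor of $G$, then some subgraph of $G$ is a subdivision of $J$.
\item Plane triangulations with at least four vertices are $3$-connected. Splitting a vertex of a $3$-connected graph into two adjacent vertices of degree at least three preserves $3$-connectivity.
\item (Menger) Any two vertices of a $3$-connected graph are joined by three internally disjoint paths.
\end{itemize}

\section{Thin induced subgraphs}\label{sec:thin}

A family $\X$ of small cliques of $G$ is \emph{scattered} if the sets $N[X]$, for $X\in\X$, are pairwise disjoint. We begin with one round of the argument.

\begin{lemma}\label{lem:round}
For all positive integers $\Delta,n$ there is a positive integer $f(n)=f_\Delta(n)$ with the following property. Let $G$ have maximum degree at most $\Delta$ and treewidth at least $f(n)$, and let $\X$ be a scattered family of small cliques of $G$. Then $G$ has an induced subgraph $H$ with $\tw(H)\geq n$ such that $X\subseteq V(H)$ and $|N_H(X)|\leq 3$ for all $X\in\X$.
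\end{lemma}

\begin{proof}
By Theorem~\ref{thm:grid} applied to a large wall, there is a positive integer $h$ such that every graph of treewidth at least $h$ has a subcubic subgraph of treewidth at least $n$. Set $f(n)=2\Delta h$.

Form $G'$ by contracting $N[X]$ to a single vertex for each $X\in\X$. These sets have size at most $2\Delta$, so undoing the contractions in the bags of a tree decomposition shows that $\tw(G)+1\leq 2\Delta(\tw(G')+1)$. Hence $\tw(G')\geq h$, and $G'$ has a subcubic subgraph $W$ with $\tw(W)\geq n$.

For each edge of $W$, mark one edge of $G$ that gives rise to it. Form $H$ from $G$ by deleting, for each $X\in\X$, the vertices of $N(X)$ that are incident with no marked edge. At most three marked edges meet $N[X]$, each in one vertex, and so $|N_H(X)|\leq 3$. What remains of $N[X]$ is connected, since it consists of $X$ and some neighbors of $X$. As every marked edge survives, $W$ is a minor of $H$, and therefore $\tw(H)\geq n$.
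\end{proof}

\begin{lemma}\label{lem:thin}
For all positive integers $\Delta,n$, every graph $G$ of maximum degree at most $\Delta$ and sufficiently large treewidth has a thin induced subgraph of treewidth at least $n$.
\end{lemma}

\begin{proof}
At most $2(\Delta^2+1)$ vertices are within distance two of a small clique $X$, and each is in at most $\Delta+1$ small cliques. So $N[X]$ meets $N[Y]$ for at most $m=2(\Delta^2+1)(\Delta+1)$ small cliques $Y$, including $X$ itself. Greedy coloring therefore splits the small cliques of $G$ into scattered families $\X_1,\dots,\X_m$.

Set $n_m=n$ and $n_{i-1}=f(n_i)$, and suppose that $G_0=G$ has treewidth at least $n_0$. For $i=1,\dots,m$, apply Lemma~\ref{lem:round} to $G_{i-1}$ and the members of $\X_i$ that lie in it, obtaining an induced subgraph $G_i$ of $G_{i-1}$ with $\tw(G_i)\geq n_i$. Every small clique of $G_m$ belongs to some $\X_i$. It has at most three neighbors in $G_i$, and hence in $G_m$. So $G_m$ is thin.
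\end{proof}

\section{Subdivisions in thin graphs}\label{sec:chords}

\begin{lemma}\label{lem:chords}
Let $Q$ be a cubic graph, let $H$ be a thin graph, and let $S$ be a subgraph of $H$ that is a proper subdivision of $Q$.
\begin{enumerate}
\item[(i)] If no branch vertex of $S$ is in a triangle of $H$, then $H$ contains a proper subdivision of $Q$.
\item[(ii)] If every branch vertex of $S$ is in a triangle of $H$, then $H$ contains the line graph of a subdivision of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping the branch vertices fixed, choose the proper subdivision $S$ with as few vertices as possible.

\sta{\label{st:chord}The ends of every chord of $S$ have degree two in $S$, and have a common neighbor in $S$ that is a branch vertex.}

Let $uv$ be a chord. As $H$ is subcubic, $u$ and $v$ each have exactly two neighbors in the graph $S$. These all belong to $N_H(\{u,v\})$, which has size at most three, so $S$ has a path $uxv$. If $x$ is not a branch vertex, then $u,x,v$ are consecutive interior vertices of some $P_e$, and replacing $uxv$ by the edge $uv$ contradicts the choice of $S$. This proves \eqref{st:chord}.
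\medskip

In case (i), it follows from \eqref{st:chord} that $S$ has no chords, and we are done.

In case (ii), each branch vertex $x$ is in a triangle $T_x$ of $H$. Since $x$ already has degree three in $S$, and $S$ has no triangle, $T_x$ consists of two edges of $S$ at $x$ and a chord. A second triangle at $x$ would give two chords with a common end, which is impossible in a subcubic graph. So by \eqref{st:chord}, every chord is an edge of some $T_x$.

For each edge $e$ of $Q$, obtain $P'_e$ from $P_e$ by removing each end $x$ whose neighbor in $P_e$ is in $T_x$. The paths $P'_e$ are non-empty and partition $V(S)$. For each branch vertex $x$, the ends corresponding to $x$ of the three paths $P'_e$ with $x\in e$ are the vertices of $T_x$. Moreover, the edges of $H[V(S)]$ are exactly those of the paths $P'_e$ and the triangles $T_x$. Thus $H[V(S)]$ is the line graph of the subdivision of $Q$ in which each edge $e$ is replaced by a path of length $|V(P'_e)|$.
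\end{proof}

\section{Monochromatic subdivisions}\label{sec:mono}

We now show how to meet the hypothesis of (i) or (ii) in Lemma~\ref{lem:chords}. We first record a standard fact.

\begin{lemma}\label{lem:cubic}
For every planar subcubic graph $J$, some $3$-connected cubic planar graph has a subgraph that is a subdivision of $J$.
\end{lemma}

\begin{proof}
Extend $J$ to a plane triangulation with at least four vertices. While there is a vertex of degree at least four, split it in the plane into two adjacent vertices of degree at least three. Each split decreases $\sum_v(\deg(v)-3)$, so we end with a $3$-connected cubic planar graph. It has $J$ as a minor, and $J$ is subcubic.
\end{proof}

\begin{lemma}\label{lem:mono}
For every cubic planar graph $Q$ there is a cubic planar graph $F$ such that, for every coloring of $V(F)$ with red and blue, some subgraph of $F$ is a subdivision of $Q$ whose branch vertices all have the same color.
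\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cubic} applied to $Q+K_1$, there are a $3$-connected cubic planar graph $B$ and a vertex $z$ of $B$ such that some subgraph of $B\setminus z$ is a subdivision of $Q$. Form $F$ from $Q$ by replacing each vertex $q$ with a copy $B_q$ of $B\setminus z$, attaching the three edges at $q$ to the copies of the three neighbors of $z$, one to each. These neighbors lie on a common face of $B\setminus z$, so $F$ is planar, and it is cubic.

If some $B_q$ is entirely blue, we find the subdivision inside it. Otherwise, choose a red vertex $r_q$ in each $B_q$. By Menger's theorem in $B$, there are three paths in $B_q$, disjoint except at $r_q$, from $r_q$ to the copies of the three neighbors of $z$ (one of the paths may have length zero). Together with the edges between the copies, these paths form a subdivision of $Q$ with branch vertices $r_q$.
\end{proof}

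\section{Thetas, caterpillars, and line graphs of walls}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cubic}, there is a cubic planar graph $Q$ with a subgraph $J'$ that is a subdivision of $J$. Let $F$ be given by Lemma~\ref{lem:mono} for $Q$. Let $G$ have maximum degree at most $\Delta$ and sufficiently large treewidth. Apply Lemma~\ref{lem:thin}, and then Theorem~\ref{thm:grid} to the graph obtained from $F$ by subdividing each edge once. This gives a thin induced subgraph $H$ of $G$ and a subgraph $S_0$ of $H$ that is a proper subdivision of $F$.

Color a branch vertex of $S_0$ red if it is in a triangle of $H$, and blue otherwise. By the choice of $F$, some subgraph of $S_0$ is a proper subdivision of $Q$ whose branch vertices all have the same color. By Lemma~\ref{lem:chords}, $G$ contains a proper subdivision of $Q$ or the line graph of a subdivision of $Q$.

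In the first case, the vertices of $J'$ and the interiors of the paths $P_e$ with $e\in E(J')$ induce a subdivision of $J'$, because no two branch vertices are adjacent. In the second case, the edges of the paths $P_e$ with $e\in E(J')$, viewed as vertices of the line graph, induce the line graph of a subdivision of $J'$. Since a subdivision of $J'$ is a subdivision of $J$, this proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $\Theta$ be the $t$-theta whose three paths have length exactly $t$, and apply Theorem~\ref{thm:main} with $J=\Theta+W_{k\times k}$. Every subdivision of $J$ has a component that is a $t$-theta. The line graph of every subdivision of $J$ contains the line graph of a subdivision of $W_{k\times k}$. (In particular, the $t$-pyramid outcome can be omitted.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caterpillar}]
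Apply Theorem~\ref{thm:main} with $J=T$.
\end{proof}

\end{document}
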